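\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gr}{\mathcal{G}raphs}
\newcommand{\Ab}{\mathcal{A}b}
\newcommand{\F}{\mathcal{F}}
\newcommand{\intertitle}[1]{\par\medskip\noindent{\em #1}\par\smallskip}

\begin{document}

\title[An elementary almost full embedding]
{An elementary almost full embedding \\ of graphs into abelian groups}
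\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of Prze\'zdziecki's theorem that there is a functor $G:\Gr\to\Ab$ for which the natural homomorphisms
  $$\Z[\Hom_{\Gr}(X,Y)]\longrightarrow\Hom(GX,GY)$$
  are isomorphisms for all graphs $X$ and $Y$. The group $GX$ is given by one explicit formula, as a subgroup of a rational vector space built on the sequences of vertices of $X$. The proof uses no realization theorem for endomorphism rings, no completions, and no limits or colimits.

  \medskip
  \noindent{\it MSC:} 18B15 (20K20, 20K30)
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Prze\'zdziecki \cite[Theorem 3.14]{P} provides a functor
$$G:\Gr\to\Ab$$
from graphs to abelian groups which is as close to being full as the addition of homomorphisms permits: it induces natural isomorphisms
$$\gamma:\Z[\Hom_{\Gr}(X,Y)]\overset{\cong}{\longrightarrow}\Hom(GX,GY).$$
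This transfers constructions from graphs to abelian groups. In \cite{P} it is used to show that Isbell's question on reflective subcategories of $\Ab$ is equivalent to weak Vop\v enka's principle. The purpose of this paper is to prove the theorem, for all graphs, by elementary means.

The original proof has three stages. First, Corner's realization theorem \cite{corner} is extended to rings of cardinality continuum with free additive group, and applied to the ring spanned by all maps between countable graphs. This step rests on completions and on continuum many algebraically independent elements of $\widehat{\Z}$. Next, the resulting functor is extended to all graphs by colimits, and a series of factorization lemmas deals with uncountable targets. Finally, an inverse limit argument deals with uncountable sources. G\"obel and Prze\'zdziecki \cite{GP} axiomatized this proof and carried it over to modules over cotorsion-free rings, keeping the three stages. We know of no other proof. The almost full embeddings of \cite{P-groups} and, recently, of Genevois and Paolini \cite{genevois-paolini} take values in nonabelian groups and use different methods.

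Our observation is that the ring of all maps between countable graphs is not needed. Countably many ways of reindexing a sequence already force a homomorphism $\Z[X^\N]\to\Z[Y^\N]$ to be a finite combination of functions $X\to Y$, whatever the cardinalities of $X$ and $Y$ (Lemma~\ref{lemma-sequences}). Since there are only countably many operators, each can be assigned its own prime and recorded by divisibility (Lemma~\ref{lemma-primes}). These two lemmas replace all three stages.

Two of the ideas come from earlier work. Lemma~\ref{lemma-primes} is a variant of a classical technique, and we claim no novelty for it. Operators are encoded by their graphs, as in Brenner and Butler \cite{brenner-butler} and Brenner \cite{brenner}, and subspaces are marked by infinite divisibility, as in the standard examples of rigid groups \cite[\S 88]{fuchs}. The device of bounding supports by a countability argument and then choosing a largest one is taken from \cite[Lemma 3.13]{P}. What is new, to our knowledge, is Lemma~\ref{lemma-sequences} and the functor it leads to.

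Sections~\ref{section-primes} and~\ref{section-embedding} contain the whole proof and rely on no cited result. Section~\ref{section-properties} records some further properties of $G$.

As in \cite{P}, a graph is a set with a binary relation. It may be empty and may have loops, and maps of graphs are the functions preserving the relation. All groups below are abelian, $\N=\{0,1,\ldots\}$, and $\Z[S]$ is the free group with basis $S$.

\section{Operators and primes}
\label{section-primes}

In this section we show that countably many endomorphisms of a free group can be encoded in a single torsion-free group.

For a free group $B$ let $B_\Q=\Q\otimes B$. For a prime $p$ let $B_{(p)}\subseteq B_\Q$ consist of the elements $b/m$ with $b\in B$ and $m$ prime to $p$. Coordinates with respect to a basis show that
\begin{equation}\label{equation-local}
  \bigcap_p B_{(p)}=B
  \qquad\text{and}\qquad
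  \bigcap_{k\in\N}p^kB_{(p)}=0.
\end{equation}
A homomorphism and its $\Q$-linear extension are denoted by the same letter.

Let $\F$ be the category whose objects are free groups $B$ equipped with endomorphisms $\alpha_p$, called {\em operators}, one for each prime $p\geq7$. Its morphisms are the homomorphisms commuting with the operators. On every object we also put $\alpha_3=0$ and $\alpha_5=\mathrm{id}$.

\begin{definition}\label{definition-t}
  For $B$ in $\F$ define $\lambda_p:B_\Q\oplus B_\Q\to B_\Q$ by
  $$\lambda_2(u,v)=u,\qquad \lambda_p(u,v)=v-\alpha_pu\quad\text{for odd }p,$$
  and let
  $$TB=\{w\in B_\Q\oplus B_\Q\mid \lambda_pw\in B_{(p)}\text{ for every prime }p\}.$$
  If $h:B\to C$ is a morphism of $\F$, then $h\oplus h$ maps $TB$ into $TC$. We denote this restriction by $Th$, and obtain an additive functor $T:\F\to\Ab$.
\end{definition}

\begin{lemma}\label{lemma-primes}
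  The functor $T$ is full and faithful.
\end{lemma}

\begin{proof}
  We have $B\oplus B\subseteq TB$, so $T$ is faithful. For the same reason, any homomorphism $f:TB\to TC$ extends to a linear map $f:B_\Q\oplus B_\Q\to C_\Q\oplus C_\Q$.

  Suppose that $w\in B\oplus B$ and $\lambda_pw=0$. Then $p^{-k}w\in TB$ for every $k$, because $p$ is invertible in $\Z_{(q)}$ for the primes $q\neq p$. Hence $\lambda_pf(w)\in p^kC_{(p)}$ for every $k$, and $\lambda_pf(w)=0$ by \eqref{equation-local}. Clearing denominators, we see that $f$ maps $\ker\lambda_p$ into $\ker\lambda_p$.

  For $p=2$ and $p=3$ these kernels are the two summands, so $f=h\oplus h'$ for some linear maps $h,h':B_\Q\to C_\Q$. For odd $p$ the kernel consists of the pairs $(u,\alpha_pu)$, so $h'\alpha_p=\alpha_ph$. The case $p=5$ gives $h'=h$, and the remaining cases say that $h$ commutes with the operators.

  Finally, let $b\in B$. Then $hb=\lambda_2f(b,0)\in C_{(2)}$, and $hb=\lambda_pf(0,b)\in C_{(p)}$ for odd $p$. By \eqref{equation-local} we have $hb\in C$. Thus $h$ restricts to a morphism $B\to C$ of $\F$, and $f=Th$.
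\end{proof}

\section{The embedding}
\label{section-embedding}

Let $X^\N$ be the set of sequences $s=(s(0),s(1),\ldots)$ in a set $X$. We write $x*s$ for the sequence with first term $x$ and tail $s$. A function $\varphi:X\to Y$ acts on sequences termwise, $s\mapsto\varphi s$.

Fix a partition of $\N$ into infinite sets $N_0,N_1,\ldots$, and define maps $\pi_n,\rho_n:X^\N\to X^\N$, for $n\in\N$, by
$$\pi_ns=\text{the subsequence of $s$ indexed by }N_n,
  \qquad \rho_ns=s(n)*\pi_0s.$$
They commute with the action of functions, and we extend them linearly to $\Z[X^\N]$. Note that the sequences $\pi_0s,\pi_1s,\ldots$ can be prescribed arbitrarily by a suitable choice of $s$.

\begin{lemma}\label{lemma-sequences}
  Let $X\neq\emptyset$ and $Y$ be sets, and let $h:\Z[X^\N]\to\Z[Y^\N]$ be a homomorphism commuting with all $\pi_n$ and $\rho_n$. Then there are functions $\varphi_1,\ldots,\varphi_r:X\to Y$, where $r\geq0$, and integers $k_1,\ldots,k_r$ such that
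  $$h(s)=\sum_{i=1}^rk_i\,\varphi_is\qquad\text{for all }s\in X^\N.$$
\end{lemma}

\begin{proof}
  For $u\in\Z[Y^\N]$ let $\|u\|$ be the number of sequences occurring in $u$ with a nonzero coefficient. Given $s_0,s_1,\ldots\in X^\N$, choose $s$ with $\pi_ns=s_n$ for all $n$. Then
  $$\|h(s_n)\|=\|\pi_nh(s)\|\leq\|h(s)\|\qquad\text{for all }n.$$
  So $\|h(-)\|$ is bounded on every countable subset of $X^\N$, and therefore on $X^\N$. Let $r$ be its maximum, attained at $a\in X^\N$, and write
  $$h(a)=\sum_{i=1}^rk_ib_i$$
  with distinct $b_i\in Y^\N$ and nonzero integers $k_i$.

  Consider any $s$ with $\pi_0s=a$. Since $\pi_0h(s)=h(a)$, for each $i$ some sequence $t_i$ with $\pi_0t_i=b_i$ occurs in $h(s)$. By the maximality of $r$ no other sequence occurs, so
  $$h(s)=\sum_{i=1}^rk_it_i.$$
  Applying $\rho_n$ to this equation we obtain
  $$h\bigl(s(n)*a\bigr)=\sum_{i=1}^rk_i\,\bigl(t_i(n)*b_i\bigr).$$
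  Thus $t_i(n)$ is the first term of the only sequence with tail $b_i$ occurring in $h(s(n)*a)$. In particular it depends only on $i$ and on the element $s(n)$ of $X$, and we denote it by $\varphi_i(s(n))$. Every element of $X$ is a term of some such $s$, so this defines functions $\varphi_i:X\to Y$, and
  $$h(s)=\sum_{i=1}^rk_i\,\varphi_is\qquad\text{whenever }\pi_0s=a.$$
  Now apply $\pi_1$. As $\pi_1s$ can be any sequence, the formula holds on all of $X^\N$.
\end{proof}

\begin{rem}\label{remark-separation}
  If $X\neq\emptyset$ and $\varphi_1,\ldots,\varphi_r:X\to Y$ are distinct, then there is $c\in X^\N$ such that $\varphi_1c,\ldots,\varphi_rc$ are distinct. It suffices that $c$ contain, for each pair $i\neq j$, an element on which $\varphi_i$ and $\varphi_j$ differ.
\end{rem}

For a graph $X$ let $EX\subseteq X^\N$ be the set of sequences $s$ such that $(s(0),s(1))$ is an edge. We have homomorphisms
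$$\Z[EX]\overset{\iota}{\longrightarrow}\Z[X^\N]\overset{\varepsilon}{\longrightarrow}\Z,$$
where $\iota$ is the inclusion and $\varepsilon$ sends every sequence to $1$. The first records the edges. The second is needed only to accommodate the empty graph.

\begin{definition}\label{definition-g}
  Let
  $$BX=\Z[EX]\oplus\Z[X^\N]\oplus\Z.$$
  Its operators are the three projections onto the summands, together with $\iota$, $\varepsilon$ and all $\pi_n$, $\rho_n$, each extended by zero on the other two summands. We index this countable list by the primes $p\geq7$, in the same way for all $X$. A map of graphs $\varphi:X\to Y$ induces a morphism $B\varphi:BX\to BY$ of $\F$, which acts by $s\mapsto\varphi s$ on the first two summands and by the identity on the third. We define
  $$G=T\circ B:\Gr\to\Ab.$$
\end{definition}

\begin{theorem}\label{theorem-main}
  For all graphs $X$ and $Y$ the homomorphism
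  $$\gamma:\Z[\Hom_{\Gr}(X,Y)]\longrightarrow\Hom(GX,GY),
    \qquad \sum k_i\varphi_i\mapsto\sum k_i\,G\varphi_i,$$
  is an isomorphism, natural in $X$ and $Y$.
\end{theorem}

\begin{proof}
  Naturality holds because $G$ is a functor. By Lemma~\ref{lemma-primes} it is enough to show that the morphisms $B\varphi$, for $\varphi\in\Hom_{\Gr}(X,Y)$, form a basis of $\Hom_\F(BX,BY)$.

  A morphism $BX\to BY$ commutes with the projections. It is therefore the same thing as a triple of homomorphisms $(h_E,h,h_\Z)$ between the corresponding summands such that $h$ commutes with all $\pi_n$ and $\rho_n$, and
  $$\iota h_E=h\iota,\qquad h_\Z\,\varepsilon=\varepsilon h.$$
  If $X$ is empty, these triples are the integer multiples of $(0,0,\mathrm{id})$, which is $B\varphi$ for the unique map $\varphi:X\to Y$.

  Let $X$ be nonempty. The $B\varphi$ are linearly independent by Remark~\ref{remark-separation}. To see that they span, take a triple as above. Lemma~\ref{lemma-sequences} gives $h(s)=\sum k_i\varphi_is$, and after collecting terms we may assume that the $\varphi_i$ are distinct and the $k_i$ are nonzero. Choose $c$ as in Remark~\ref{remark-separation}. If $(x,x')$ is an edge of $X$, then $x*x'*c\in EX$, hence
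  $$h(x*x'*c)=\sum k_i\,\bigl(\varphi_i(x)*\varphi_i(x')*\varphi_ic\bigr)$$
  lies in $\Z[EY]$. The sequences in this sum are distinct, so each of them belongs to $EY$. Thus every $\varphi_i$ is a map of graphs. Since $\iota$ is injective and $\varepsilon:\Z[X^\N]\to\Z$ is surjective, a triple is determined by its middle component. Therefore $(h_E,h,h_\Z)=\sum k_i\,B\varphi_i$.
\end{proof}

\section{Further properties}
\label{section-properties}

Besides the isomorphism $\gamma$, the treatment of the orthogonal subcategory problem in \cite[Section 6]{P} uses properties (a) and (b) below. They are easily checked for our functor. A poset is {\em countably directed} if each of its countable subsets has an upper bound.

\begin{proposition}
  The functor $G$ takes values in torsion-free groups, and:
  \begin{enumerate}
    \item if $\varphi$ is injective, then so is $G\varphi$;
    \item $G$ preserves countably directed colimits;
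    \item $|GX|=|X|^{\aleph_0}+\aleph_0$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Put $VX=(BX)_\Q\oplus(BX)_\Q$. The inclusions $BX\oplus BX\subseteq GX\subseteq VX$ give torsion-freeness and (c). An injective $\varphi$ maps the basis of $VX$ injectively into that of $VY$, which gives (a).

  Let $X=\colim X_i$ be a countably directed colimit. Since a sequence has countably many terms, $X^\N=\colim X_i^\N$ and $EX=\colim EX_i$. Hence $BX=\colim BX_i$ and $VX=\colim VX_i$, and so $\colim GX_i\to GX$ is injective. An element $w\in GX$ comes from some $VX_i$, and each of the countably many conditions $\lambda_pw\in(BX)_{(p)}$ is satisfied from some index on. At an upper bound $j$ of these indices we obtain a preimage of $w$ in $GX_j$. This proves (b).
\end{proof}

\intertitle{Other relational structures}

Theorem~\ref{theorem-main} holds for sets with countably many finitary relations in place of graphs. For each $n$-ary relation we give $BX$ one summand, spanned by the sequences whose first $n$ terms are related, and we add its projection and its inclusion into $\Z[X^\N]$ to the operators. In the proof, $x*x'*c$ is replaced by $x_1*\cdots*x_n*c$.

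\intertitle{Other rings}

Section~\ref{section-embedding} depends on the ring $\Z$ only through Lemma~\ref{lemma-primes}. That lemma holds, with the same proof, over any principal ideal domain with infinitely many primes: we use countably many primes as in Definition~\ref{definition-t} and put $\alpha_p=0$ for the others. So the theorem holds for modules over such rings. We do not recover the case of an arbitrary cotorsion-free ring, for which we refer to \cite{GP}.

\end{document}
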